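\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Rr}{{\mathbb R}}
\newcommand{\nvec}{{\bf n}}
\newcommand{\uvec}{{\bf u}}
\newcommand{\vvec}{{\bf v}}
\newcommand{\mvec}{{\bf m}}
\newcommand{\cvec}{{\bf c}}
\newcommand{\ovec}{{\bf o}}
\newcommand{\qvec}{{\bf q}}
\newcommand{\svec}{{\bf s}}
\newcommand{\xvec}{{\bf x}}
\newcommand{\yvec}{{\bf y}}
\newcommand{\zvec}{{\bf z}}
\newcommand{\gvec}{{\boldsymbol\gamma}}
\newcommand{\bvec}{{\boldsymbol\beta}}
\newcommand{\Pcal}{{\cal P}}
\newcommand{\Ncal}{{\cal N}}
\newcommand{\Einf}{E^{\rm inf}}
\newcommand{\len}{\operatorname{length}}

\begin{document}

\title{A short proof of the energy bounds for tangent unit-vector fields
on convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
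\maketitle

\begin{abstract}
Majumdar, Robbins and Zyskin bounded the least Dirichlet energy in a homotopy
class of tangent unit-vector fields on a convex polyhedron from below by a
weighted sum of minimal connections. For a rectangular prism of aspect ratio
$\kappa$ they also bounded it from above by $C\kappa^3$ times the same sum. We
give short proofs of both theorems. The lower bound comes from the coarea
formula. For the upper bound we retract the polyhedron, away from its vertices,
onto a two-dimensional complex. There every class has a representative made of
one thin collar and a number of identical bubbles. The argument uses no
conformal maps, replaces $\kappa^3$ by $\kappa^2$, and gives an upper bound on
every convex polyhedron.
\end{abstract}

\section{Introduction}\label{sec:intro}

Brezis, Coron and Lieb \cite{bcl} found the least Dirichlet energy,
$E(\nvec)=\int|\nabla\nvec|^2\,dV$, of an $S^2$-valued map with prescribed
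point defects. To state their result, let $\Pcal$ and $\Ncal$ be two lists of
points of $\Rr^3$ of equal size, with repetitions allowed. A {\it connection}
is a family of segments matching the entries of one list with those of the
other. We write $L(\Pcal,\Ncal)$ for the least total length of a connection.

\begin{thm}[\cite{bcl}]\label{thm:bcl}
Assign to finitely many points of $\Rr^3$ integer degrees with sum zero. Among
unit-vector fields which are continuous off these points and have the assigned
degrees about them, the infimum of $E$ is $8\pi L(\Pcal,\Ncal)$. Here $\Pcal$
and $\Ncal$ list the points of positive and of negative degree, with
multiplicity.
\end{thm}

We are concerned with a counterpart of this theorem for polyhedra, due to
Majumdar, Robbins and Zyskin \cite{mrz} and motivated by bistable nematic liquid
crystal cells. Let $P\subset\Rr^3$ be a compact convex polyhedron with its
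vertices $\vvec^a$ removed. For each face $F$, let $\Gamma_F\subset S^2$ be the
great circle of directions parallel to $F$. A {\it tangent field} is a
continuous map $\nvec:P\to S^2$ which sends every face $F$ into $\Gamma_F$. For
a homotopy class $h$ of tangent fields, let $\Einf_P(h)$ be the infimum of $E$
over the members of $h$ with square-integrable gradient.

The role of the degrees is taken by wrapping numbers. Put
$\Gamma=\bigcup_F\Gamma_F$. The components $S^\sigma$ of $S^2\setminus\Gamma$
are called {\it sectors}, and $A^\sigma$ denotes the area of $S^\sigma$. By a
{\it cleaved surface} at $\vvec^a$ we mean a piecewise flat disc in $P$ which is
met exactly once by each ray from $\vvec^a$ into $P$. It is oriented by the
normal on the side of $\vvec^a$. A tangent field sends the boundary of such a
disc into $\Gamma$, so on the disc it has the same degree at all points of
$S^\sigma$. This degree is the {\it wrapping number} $w^{a\sigma}$. It depends
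only on $h$, since any two cleaved surfaces at $\vvec^a$ can be slid into one
another along the rays. Also $\sum_a w^{a\sigma}=0$, because $\nvec$ has degree
zero on the boundary of the solid left when all the corners are cut off.

Let $\Pcal^\sigma$ and $\Ncal^\sigma$ list the vertices with $w^{a\sigma}>0$ and
with $w^{a\sigma}<0$ respectively, each $|w^{a\sigma}|$ times, and set
\begin{equation}
  E^-_P(h)=\sum_\sigma 2A^\sigma L(\Pcal^\sigma,\Ncal^\sigma).
\end{equation}

\begin{thm}\label{thm:lower}
For every convex polyhedron $P$ and every class $h$, $\Einf_P(h)\ge E^-_P(h)$.
\end{thm}

\begin{thm}\label{thm:upper}
For every convex polyhedron $P$ there is a constant $C_P$ such that
$\Einf_P(h)\le C_P\,E^-_P(h)$ for all $h$. If $P$ is a rectangular prism with
sides $L_x\ge L_y\ge L_z$, and $\kappa=L_x/L_z$, then
\begin{equation}\label{eq:prism}
  \Einf_P(h)\le C\,\frac{L_xL_y}{L_z^2}\,E^-_P(h)\le C\kappa^2E^-_P(h),
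\end{equation}
where $C$ is an absolute constant.
\end{thm}

Theorem~\ref{thm:lower} is Theorem~1.2 of \cite{mrz}. Theorem~1.3 of \cite{mrz}
is the upper bound $C\kappa^3E^-_P(h)$ for prisms, which follows from
(\ref{eq:prism}) as $\kappa\ge1$. That paper leaves open whether the power
$\kappa^3$ is needed, and whether other polyhedra admit an upper bound (see also
the review \cite{review}). Theorem~\ref{thm:upper} answers both questions. We do
not claim that $\kappa^2$ is optimal.

In \cite{mrz} the lower bound is derived from a density theorem for smooth
tangent fields, a calibration, linear programming duality and Birkhoff's theorem.
We use instead the coarea argument which Almgren, Browder and Lieb \cite{abl}
gave for Theorem~\ref{thm:bcl}, one sector at a time.

Most of \cite{mrz} is devoted to the upper bound. There the field near each
vertex is built from a rational function, whose zeros and poles are placed so as
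to control the energy along the boundary of an octant. It is then extended
through three families of pyramids. Our proof does without these constructions,
and without the homotopy classification of \cite{rz}. It deforms an arbitrary
member of $h$ on a single two-dimensional complex, the dual $2$-skeleton of $P$.
Only one energy has to be estimated on this complex, and that energy is scale
invariant.

Several of the ingredients are borrowed. For reflection-symmetric classes on a
prism, fields are extended radially from the vertices to the midplanes in
\cite{mrz04,mrz06,mrz09}, and the midplanes are our complex in that case.
Retractions between dual skeleta are standard in the theory of Sobolev maps (see,
eg, \cite{hl}). Both a transition layer of width inversely proportional to the
winding, and the insertion of whole coverings of $S^2$ in a small disc, occur in
\cite{mrz}. The jump of the wrapping numbers across a great circle is used in the
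Appendix of \cite{mrz}, following \cite{rz}. We reprove all that we need, apart
from textbook facts.

Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower}.
Section~\ref{sec:upper} reduces Theorem~\ref{thm:upper} to two lemmas, which are
proved in Sections~\ref{sec:extend} and~\ref{sec:construct}.

\section{Lower bound for convex polyhedra}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\nvec\in h$ have finite energy, and let $0<\epsilon<1$. Cut off each vertex
$\vvec^a$ by a plane, leaving a compact convex polyhedron $\hat P\subset P$ with
new faces $D^a$. Make the cuts so close to the vertices that the $D^a$ are
cleaved surfaces and
\begin{equation}\label{eq:cuts}
  \operatorname{dist}(D^a,D^b)\ge(1-\epsilon)|\vvec^a-\vvec^b|.
\end{equation}
By dilating slightly about an interior point, mollifying and normalising, we
obtain smooth maps $\nvec_j:\hat P\to S^2$ which tend to $\nvec$ uniformly and in
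$W^{1,2}$. They need not be tangent.

By Sard's theorem, almost every $\svec\in S^\sigma$ is a regular value of all the
$\nvec_j$ and of their restrictions to the $D^a$. Fix such an $\svec$. For large
$j$, uniform convergence shows that $\nvec_j$ omits $\svec$ on the original faces
and has degree $w^{a\sigma}$ at $\svec$ on $D^a$. Hence $\nvec_j^{-1}(\svec)$
consists of finitely many closed curves and arcs, the arcs having their ends on
the $D^a$. With the preimage orientation, the number of arcs arriving at $D^a$
minus the number leaving it is $w^{a\sigma}$.

Replace each arc from $D^a$ to $D^b$ by the directed segment from $\vvec^a$ to
$\vvec^b$. Then repeatedly discard segments of length zero, and replace two
consecutive segments $\vvec^a\to\vvec^b\to\vvec^c$ by $\vvec^a\to\vvec^c$. These
operations preserve the net count at each vertex and do not increase the total
length. Each lowers the number of segments, so the process stops, and what
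remains is a connection between $\Ncal^\sigma$ and $\Pcal^\sigma$. By
(\ref{eq:cuts}),
\begin{equation}\label{eq:fibre}
  \liminf_{j\to\infty}\,\len\nvec_j^{-1}(\svec)\ge
  (1-\epsilon)L(\Pcal^\sigma,\Ncal^\sigma).
\end{equation}

Let $J_j$ be the product of the two singular values of $d\nvec_j$, so that
$|\nabla\nvec_j|^2\ge2J_j$. The coarea formula \cite[3.2.22]{federer} gives
\[
  \int_{\hat P}|\nabla\nvec_j|^2\,dV\ge2\int_{\hat P}J_j\,dV
  =2\int_{S^2}\len\nvec_j^{-1}(\svec)\,d\svec .
\]
Fatou's lemma and (\ref{eq:fibre}) now yield $E(\nvec)\ge(1-\epsilon)E^-_P(h)$.
Let $\epsilon\to0$.
\end{proof}

\section{Upper bound for convex polyhedra and prisms}\label{sec:upper}

Fix a point $\ovec$ inside $P$ and a point $\cvec_F$ inside each face $F$, and
let $\mvec_e$ be the midpoint of the edge $e$. The tetrahedra
$[\vvec^a,\mvec_e,\cvec_F,\ovec]$, where $\vvec^a$ is an end of $e$ and
$e\subset F$, form a barycentric subdivision of the polyhedron. Put
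\[
  G=\bigcup_{e\subset F}[\mvec_e,\cvec_F],\qquad
  K=\bigcup_{e\subset F}[\mvec_e,\cvec_F,\ovec].
\]
We call $K$ the {\it spine} of $P$. It is the cone over $G$ with apex $\ovec$,
and it meets the boundary of $P$ exactly in $G$. For a cube with the obvious
centres, $K$ is the union of the three central square cross-sections parallel to
the faces.

\begin{defn}
A {\it spine configuration} is a continuous map $\uvec:K\to S^2$ which sends
$G\cap F$ into $\Gamma_F$ for every face $F$. Homotopies of spine configurations
are required to keep this condition. For Lipschitz $\uvec$ we put
$E_{(2)}(\uvec)=\int_K|\nabla\uvec|^2\,dA$.
\end{defn}

We write $f\lesssim g$ if $f\le Cg$ with $C$ depending only on $P$, and we set
\[
  W=W(h)=\sum_{a,\sigma}|w^{a\sigma}|.
\]

\begin{lem}\label{lem:extend}
Let $\nvec\in h$, and let $\uvec$ be a Lipschitz spine configuration homotopic to
$\nvec|_K$. Then $\uvec$ extends to a tangent field $\tilde\nvec\in h$ with
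$E(\tilde\nvec)\lesssim E_{(2)}(\uvec)$.
\end{lem}

\begin{lem}\label{lem:construct}
Let $\nvec\in h$. Then $\nvec|_K$ is homotopic to a Lipschitz spine configuration
$\uvec$ with $E_{(2)}(\uvec)\lesssim W$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The two lemmas give
\begin{equation}\label{eq:linear}
  \Einf_P(h)\lesssim W.
\end{equation}
Let $\ell$ be the least distance between two vertices. A connection between
$\Pcal^\sigma$ and $\Ncal^\sigma$ has $\frac12\sum_a|w^{a\sigma}|$ segments, each
of length at least $\ell$. Therefore
\begin{equation}\label{eq:crude}
  E^-_P(h)\ge\ell\,\bigl(\min_\sigma A^\sigma\bigr)\,W,
\end{equation}
and the first assertion follows.

A prism is the image of the unit cube under
$\Lambda=\operatorname{diag}(L_x,L_y,L_z)$, which takes each face to a parallel
face. So $\nvec\mapsto\nvec\circ\Lambda^{-1}$ is a bijection from the tangent
fields on the cube to those on the prism, and it preserves homotopies and
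wrapping numbers. It multiplies the energy by at most $L_xL_yL_z/L_z^2$. Thus
(\ref{eq:linear}) for the unit cube gives $\Einf_P(h)\le C_0(L_xL_y/L_z)W$, with
$C_0$ absolute. On the other hand, (\ref{eq:crude}) reads
$E^-_P(h)\ge\frac\pi2L_zW$. This proves (\ref{eq:prism}).
\end{proof}

\section{Extending spine configurations}\label{sec:extend}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
A point of $P$ in the tetrahedron $[\vvec^a,\mvec_e,\cvec_F,\ovec]$ can be
written uniquely as
\[
  \xvec=(1-t)\vvec^a+t\yvec,\qquad
  \yvec\in[\mvec_e,\cvec_F,\ovec],\quad 0<t\le1 .
\]
Put $\rho(\xvec)=\yvec$. The definitions agree where tetrahedra meet, so
$\rho:P\to K$ is a locally Lipschitz retraction. The segment from $\xvec$ to
$\rho(\xvec)$ lies in $P$, and in every face which contains $\xvec$. Moving along
these segments gives a homotopy of tangent fields from $\nvec$ to
$\nvec\circ\rho$. Composing the given homotopy on $K$ with $\rho$ continues it to
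$\tilde\nvec=\uvec\circ\rho$. Hence $\tilde\nvec\in h$.

In each tetrahedron,
$|\nabla\tilde\nvec(\xvec)|\lesssim t^{-1}|\nabla\uvec(\yvec)|$, while $dV$ is a
constant multiple of $t^2\,dt\,dA(\yvec)$. The powers of $t$ cancel, and
$E(\tilde\nvec)\lesssim E_{(2)}(\uvec)$.
\end{proof}

\section{Constructing spine configurations}\label{sec:construct}

We regard $G$ as a connected graph with nodes $\cvec_F$. It has one link
$G_e=[\cvec_F,\mvec_e]\cup[\mvec_e,\cvec_{F'}]$ for each edge $e=F\cap F'$ of
$P$. The cone over $G_e$ with apex $\ovec$ is a disc $Q_e$, and these discs make
up $K$. The union $C^a$ of the $Q_e$ over the edges at $\vvec^a$ is a cleaved
surface, since it is the base of the cone formed by the tetrahedra at $\vvec^a$.
If $e$ joins $\vvec^a$ to $\vvec^b$, then $C^a$ and $C^b$ induce opposite
orientations on $Q_e$.

We use three standard facts \cite[0.16, 0.20, 4.25]{hatcher}. A homotopy of the
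restriction of a map to a subcomplex extends to a homotopy of the map. A
contractible complex deformation retracts onto any contractible subcomplex. A map
$S^2\to S^2$ of degree zero is null-homotopic.

\subsection{Winding on the faces}

Let $\nvec\in h$. The set $G\cap F$ is a star with centre $\cvec_F$, so on it the
map $\nvec$ into the circle $\Gamma_F$ is described by a continuous real angle
$\theta_F$. We claim that
\begin{equation}\label{eq:winding}
  W\ge1,\qquad|\theta_F(\mvec_e)-\theta_F(\mvec_{e'})|\le2\pi W
  \quad\text{for all edges $e,e'$ of $F$}.
\end{equation}

The great circles divide one another into arcs. These arcs are the $1$-cells, and
the sectors the $2$-cells, of a cell decomposition of $S^2$. Each
$\nvec(\mvec_e)$ lies on two different circles, and so is a $0$-cell. By the
definition of the wrapping numbers,
$\nvec_*[C^a]=\sum_\sigma w^{a\sigma}[S^\sigma]$ in $H_2(S^2,\Gamma)$. Taking
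boundaries, we see that the loop $\nvec|_{\partial C^a}$ traverses a directed arc
$\lambda$ a net number of times
\[
  k_\lambda=w^{a\sigma}-w^{a\sigma'},
\]
where $S^\sigma$ and $S^{\sigma'}$ are the sectors to the left and right of
$\lambda$. In particular $|k_\lambda|\le\sum_\sigma|w^{a\sigma}|$.

Suppose that $e$ and $e'$ are the two edges of $F$ at $\vvec^a$. The part of
$\partial C^a$ in $F$ is the path $\mvec_e\to\cvec_F\to\mvec_{e'}$. No other face
at $\vvec^a$ is parallel to $F$, so only this path contributes to $k_\lambda$ for
$\lambda\subset\Gamma_F$. Directing these arcs consistently around $\Gamma_F$, we
get
\[
  |\theta_F(\mvec_e)-\theta_F(\mvec_{e'})|
  =\Bigl|\sum_{\lambda\subset\Gamma_F}k_\lambda\len\lambda\Bigr|
  \le2\pi\sum_\sigma|w^{a\sigma}|.
\]
The left side is nonzero, since $\nvec(\mvec_e)$ is parallel to $e$ and
$\nvec(\mvec_{e'})$ to $e'$. So the integer $W$ is positive. Summing over
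successive vertices of $F$ gives the rest of (\ref{eq:winding}).

\subsection{Proof of Lemma~\ref{lem:construct}}

\begin{proof}
{\it Step 1. Straightening on $G$}\quad
On each star $G\cap F$, deform $\theta_F$ linearly into a function which has the
same values at the midpoints $\mvec_e$, takes one of these values at $\cvec_F$,
and is affine on each segment $[\mvec_e,\cvec_F]$. Different stars meet only at
midpoints, where nothing moves. We thus obtain a homotopy, respecting the
boundary conditions, from $\nvec|_G$ to a map $\gvec:G\to\Gamma$. By
(\ref{eq:winding}), the derivative of $\gvec$ is $\lesssim W$. Extend the
homotopy over $K$. It ends at a spine configuration $\uvec_1$ with
$\uvec_1|_G=\gvec$.

\medskip\noindent{\it Step 2. The collar}\quad
Fix a point $\qvec$ in a sector $S^{\sigma_0}$, independently of $h$. Write the
points of $K$ as $\yvec=(1-r)\zvec+r\ovec$, with $\zvec\in G$ and $0\le r\le1$,
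and define
\[
  \uvec_0(\yvec)=
  \frac{(1-\phi)\gvec(\zvec)-\phi\,\qvec}{|(1-\phi)\gvec(\zvec)-\phi\,\qvec|},
  \qquad\phi=\min(1,2Wr).
\]
As $\qvec\notin\Gamma$, the compact set
$\{(1-t)\svec-t\qvec:\svec\in\Gamma,\ 0\le t\le1\}$ contains no nonnegative
multiple of $\qvec$. So the denominator is bounded below by a positive constant
independent of $h$, and $\uvec_0$ never takes the value $\qvec$.

The map $\uvec_0$ equals $\gvec$ on $G$, and equals $-\qvec$ outside the collar
$r\le1/(2W)$. The collar has area $\lesssim1/W$. It lies in the region
$r\le\frac12$, where $\zvec$ and $r$ are Lipschitz functions of $\yvec$, so
$|\nabla\uvec_0|\lesssim W$ on it. Therefore
\begin{equation}\label{eq:collar}
  E_{(2)}(\uvec_0)\lesssim W^2\cdot W^{-1}=W.
\end{equation}

\medskip\noindent{\it Step 3. The missing degrees}\quad
Choose a spanning tree $T$ of $G$, and let $K'$ be the union of $G$ and the cone
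over $T$ with apex $\ovec$. This cone deformation retracts onto $T$, so $K'$
deformation retracts onto $G$. Since $\uvec_1$ and $\uvec_0$ agree on $G$, their
restrictions to $K'$ are homotopic relative to $G$. After extending this homotopy
over $K$, we may assume that $\uvec_1=\uvec_0$ on $K'$.

Orient the discs $Q_e$ arbitrarily. The boundary of each lies in $K'$, where
$\uvec_1$ omits $\qvec$. So $\uvec_1|_{Q_e}$ has a degree $d_e$ at $\qvec$, and
$d_e=0$ if $G_e\subset T$. Our homotopies have preserved the degrees on the
$C^a$. By additivity of the degree,
\begin{equation}\label{eq:flow}
  w^{a\sigma_0}=\sum_{e\text{ at }\vvec^a}\pm\,d_e,
\end{equation}
where each $d_e$ enters with opposite signs at the two ends of $e$.

If $G_e\not\subset T$, then $G_e$ and a path in $T$ form a simple closed curve on
the surface of the polyhedron. This curve crosses $e$ once, and misses every
other edge whose link is not in $T$. Sum (\ref{eq:flow}) over the vertices on one
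side of the curve. On the right, all terms cancel or vanish except $\pm d_e$.
Hence, for every edge $e$,
\begin{equation}\label{eq:degrees}
  |d_e|\le W.
\end{equation}

\medskip\noindent{\it Step 4. The bubbles}\quad
Fix a Lipschitz map $\bvec$ from the closed unit disc to $S^2$ which equals
$-\qvec$ on the boundary and has degree one at $\qvec$. Inside one triangle of
each $Q_e$, choose $|d_e|$ disjoint round discs in the region $r>\frac12$, where
$\uvec_0=-\qvec$. On each of them replace $\uvec_0$ by a rescaled copy of
$\bvec$, reflected if necessary so that its degree has the sign of $d_e$. The
result is a Lipschitz spine configuration $\uvec$.

On each $Q_e$, the maps $\uvec$ and $\uvec_1$ have the same boundary values and
the same degree at $\qvec$. Glued along $\partial Q_e$, they form a map
$S^2\to S^2$ of degree zero, so they are homotopic relative to $\partial Q_e$.
These homotopies fit together and fix $G$. Thus $\uvec$ is homotopic to
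$\uvec_1$, and hence to $\nvec|_K$.

The Dirichlet energy is invariant under rescaling in two dimensions, so every
bubble has the same energy as $\bvec$. By (\ref{eq:collar}) and
(\ref{eq:degrees}),
\[
  E_{(2)}(\uvec)=E_{(2)}(\uvec_0)+\sum_e|d_e|\int|\nabla\bvec|^2\,dA
  \lesssim W.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{abl} F Almgren, W Browder and EH Lieb, Co-area, liquid crystals, and
minimal surfaces, in {\it Partial Differential Equations (Tianjin, 1986)},
Lecture Notes in Math.\ {\bf 1306}, Springer, 1988, 1--22.

\bibitem{bcl} H Brezis, J-M Coron and EH Lieb, Harmonic maps with defects,
{\it Comm.\ Math.\ Phys.} {\bf 107} (1986), 649--705.

\bibitem{federer} H Federer, {\it Geometric Measure Theory}, Springer, 1969.

\bibitem{hl} F Hang and F Lin, Topology of Sobolev mappings, II,
{\it Acta Math.} {\bf 191} (2003), 55--107.

\bibitem{hatcher} A Hatcher, {\it Algebraic Topology}, Cambridge University
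Press, 2002.

\bibitem{mrz04} A Majumdar, JM Robbins and M Zyskin, Elastic energy of liquid
crystals in convex polyhedra, {\it J.\ Phys.\ A} {\bf 37} (2004);
arXiv:math-ph/0410001.

\bibitem{mrz06} A Majumdar, JM Robbins and M Zyskin, Elastic energy for
reflection-symmetric topologies, {\it J.\ Phys.\ A} {\bf 39} (2006);
arXiv:math-ph/0507055.

\bibitem{mrz} A Majumdar, JM Robbins and M Zyskin, Energies of $S^2$-valued
harmonic maps on polyhedra with tangent boundary conditions,
{\it Ann.\ Inst.\ H.\ Poincar\'e Anal.\ Non Lin\'eaire} {\bf 25} (2008),
77--103; arXiv:math-ph/0606024.

\bibitem{review} A Majumdar, JM Robbins and M Zyskin, Liquid crystals and
harmonic maps in polyhedral domains, in {\it Analysis and Stochastics of Growth
Processes and Interface Models}, Oxford University Press, 2008; arXiv:0905.1585.

\bibitem{mrz09} A Majumdar, JM Robbins and M Zyskin, Tangent unit-vector fields:
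nonabelian homotopy invariants and the Dirichlet energy, arXiv:0907.0478.

\bibitem{rz} JM Robbins and M Zyskin, Classification of unit-vector fields in
convex polyhedra with tangent boundary conditions, {\it J.\ Phys.\ A} {\bf 37}
(2004); arXiv:math-ph/0402025.

\end{thebibliography}

\end{document}
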